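\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,xspace}

\newcommand{\wB}{\ensuremath{\omega\mathrm{B}}\xspace}
\newcommand{\wS}{\ensuremath{\omega\mathrm{S}}\xspace}
\newcommand{\wBS}{\ensuremath{\omega\mathrm{BS}}\xspace}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\co}{{\mathsf c}}
\newcommand{\lang}{\mathrm L}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\prom}{\widehat{A^\ast}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Separation theorems for \wBS-regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

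\begin{document}

\begin{abstract}
Skrzypczak proved that two disjoint \wB-regular languages, or two disjoint \wS-regular languages, can always be separated by an $\omega$-regular language. We solve the separation problem for the whole class of \wBS-regular languages:
\begin{quote}
Every \wBS-regular language has a least \wS-regular superset, and two \wBS-regular languages have an $\omega$-regular separator if and only if these supersets are disjoint.
\end{quote}
Deciding this condition is PSPACE-complete. For automata with $n$ states and $k$ counters, the separator is recognised by a B\"uchi automaton with $(n2^k)^{O(k)}$ states. This is optimal up to the constant in the exponent, already for \wS-automata.

We also prove that a language and its complement are both \wBS-regular if and only if the language is a Boolean combination of \wB-regular languages. Finally, we determine where the separation property holds. At odd levels of the Boolean hierarchy both dual classes have it, and at even levels exactly one does. Neither the \wBS-regular languages nor their complements have it.
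\end{abstract}

\maketitle

\section{Introduction}

Boja\'nczyk and Colcombet~\cite{BC06,BC17} enriched $\omega$-regular languages with two kinds of asymptotic conditions. An \wB-automaton can require a sequence of numbers to be bounded, an \wS-automaton can require it to tend to infinity, and an \wBS-automaton can do both. A typical \wBS-regular language is
\[\{a^{n_0}ba^{n_1}b\ldots:\ (n_{2i})_{i}\text{ is bounded and }(n_{2i+1})_{i}\text{ tends to infinity}\}.\]
The three classes are related as follows.

\begin{theorem}[Boja\'nczyk, Colcombet~\cite{BC06,BC17}]\label{th:bc}
The classes of \wB-, \wS-, and \wBS-regular languages contain the $\omega$-regular languages and are effectively closed under union, intersection, and projection. Complementation effectively exchanges the first two classes. The third class is not closed under complementation.
\end{theorem}

A language $L$ \emph{separates} $L_1$ from $L_2$ if $L_1\subseteq L$ and $L\cap L_2=\emptyset$. We write $L^\co$ for the complement of $L$, and $\mathcal C^\co$ for the class of complements of members of a class $\mathcal C$. The class $\mathcal C$ has the \emph{separation property} if any two disjoint members of $\mathcal C$ are separated by a member of $\mathcal C\cap\mathcal C^\co$. Our starting point is the following result.

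\begin{theorem}[Skrzypczak~\cite{Skr14}]\label{th:skr}
Two disjoint languages that are both \wB-regular, or both \wS-regular, are effectively separated by an $\omega$-regular language. In particular, a language that is both \wB- and \wS-regular is $\omega$-regular.
\end{theorem}

To our knowledge, this is the strongest separation theorem known for these classes. Once both kinds of counters are present, disjointness is not enough: consider a non-$\omega$-regular \wB-regular language and its complement. Our main theorem gives the exact condition, together with the size of separators and the complexity. Let $\cl(L)$ be the intersection of all $\omega$-regular languages containing $L$.

\begin{theorem}\label{th:main}
Let $L_1,L_2$ be recognised by \wBS-automata, each with at most $n$ states and at most $k\geq1$ counters.
\begin{enumerate}
\item The language $\cl(L_i)$ is effectively \wS-regular, and it is the least \wS-regular superset of $L_i$.
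\item An $\omega$-regular language separating $L_1$ from $L_2$ exists if and only if $\cl(L_1)\cap\cl(L_2)=\emptyset$.
\item In that case one can construct a nondeterministic B\"uchi automaton with $(n2^k)^{O(k)}$ states that recognises a separator. This bound is optimal up to the constant in the exponent, already for \wS-automata.
\item Deciding whether an $\omega$-regular separator exists is PSPACE-complete.
\end{enumerate}
\end{theorem}

Proposition~\ref{pr:lower} states the lower bound precisely. Theorem~\ref{th:skr} is not used in the proof and is recovered in Remark~\ref{rm:old}.

The second sentence of Theorem~\ref{th:skr} describes the languages that are \wB-regular together with their complements. We prove its counterpart for \wBS-regular languages, which says exactly when an \wBS-automaton can be complemented.

\begin{theorem}\label{th:delta}
A language and its complement are both \wBS-regular if and only if the language is a Boolean combination of \wB-regular languages. Both directions are effective.
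\end{theorem}

These Boolean combinations are stratified by the classes $\D_r$, $r\geq1$, of languages of the form
\[C_1-(C_2-(\cdots-C_r))\quad\text{with $C_1\supseteq\dots\supseteq C_r$ \wS-regular.}\]
Thus $\D_1$ and $\D_1^\co$ are the \wS- and the \wB-regular languages. It is unusual for two dual classes to have the separation property simultaneously, as these two do. We determine how far this phenomenon extends.

\begin{theorem}\label{th:classes}
The class $\D_r^\co$ has the separation property for every $r\geq1$. The class $\D_r$ has it if and only if $r$ is odd. Neither the class of \wBS-regular languages nor its dual has it.
\end{theorem}

We also decide, for a given $r$, whether two \wBS-regular languages have a separator in $\D_r$. We do not know how to decide whether such an $r$ exists.

The proof of Theorem~\ref{th:main} rests on a pumping argument that raises the S-counters one at a time while keeping the B-counters bounded. It extends an argument of Colcombet, presented in~\cite[Section~7]{Skr14}, which shows that $\cl(L)$ is $\omega$-regular when $L$ is \wB-regular. Related algorithms for boundedness with one kind of counter appear in~\cite{Kup14,CRB15}. For a different counter model, B\"uchi VASS, $\omega$-regular separability is decided in~\cite{BMZ23}. The proof of Theorem~\ref{th:delta} uses the profinite view of counter automata, following~\cite{Tor12,Skr14}.

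Sections~\ref{s:basic} and~\ref{s:automata} fix the terminology and the automata. Section~\ref{s:closure} contains the pumping argument, and Section~\ref{s:regular} derives Theorem~\ref{th:main} from it. Section~\ref{s:boolean} treats separation by $\D_r$. Theorems~\ref{th:delta} and~\ref{th:classes} are proved in Sections~\ref{s:delta} and~\ref{s:classes}.

\section{Basic notions}\label{s:basic}

Throughout, $A$ is a finite alphabet, and ``almost all'' means ``all but finitely many''. For $j\geq1$ we put $[j]=1$ if $j$ is odd and $[j]=2$ if $j$ is even.

\subsection{B\"uchi topology}

The $\omega$-regular languages form a basis of clopen sets for a topology on $A^\omega$, called the \emph{B\"uchi topology} (see~\cite{CFL19}). The operator $\cl$ is its closure operator. We use no other topology on $A^\omega$.

\subsection{Profinite monoid}

The following standard facts, for which we refer to~\cite{Pin09}, are needed only in Section~\ref{s:delta}. The profinite monoid $\prom$ is a compact metric monoid with continuous product, in which $A^\ast$ is dense. The closure of $X\subseteq\prom$ is written $\overline X$. If $K\subseteq A^\ast$ is regular then $\overline K$ is clopen and $\overline K\cap A^\ast=K$.

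Every homomorphism $\psi$ from $A^\ast$ to a finite monoid extends to a continuous homomorphism on $\prom$. As $\psi$ varies, the closures of the languages $\{w\in A^\ast:\psi(w)=\psi(z)\}$ form a neighbourhood basis of $z\in\prom$.

\subsection{Ramsey-type arguments}

Let $\varphi\colon A^\ast\to M$ be a homomorphism into a finite monoid. By Ramsey's theorem, every $\omega$-word has a decomposition $w_0w_1\ldots$ into non-empty words such that $\varphi(w_0)=s$ and $\varphi(w_i)=e$ for all $i\geq1$, for some $s,e$ with $se=s$ and $ee=e$. Such a pair $(s,e)$ is called \emph{linked}.

A \emph{grouping} of a sequence of words is obtained by cutting it into finite non-empty segments and concatenating the words of each segment.

\begin{theorem}[Boja\'nczyk, Kopczy\'nski, Toru\'nczyk~\cite{BKT12}; see~{\cite[Section~2.3]{Skr14}}]\label{th:ramsey}
Every infinite sequence of finite words has a grouping all of whose groupings converge to the same $z\in\prom$.
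\end{theorem}

Grouping the words in pairs shows that this limit is idempotent: $zz=z$.

\section{Automata}\label{s:automata}

A \emph{counter automaton} consists of a finite set of states $Q$, a set of initial states, a finite set of counters $\Gamma$, and a set of transitions
\[\delta\subseteq Q\times A\times\{\mathbf{nil},\mathbf{inc},\mathbf{reset}\}^\Gamma\times Q.\]
Counters start at $0$. A \emph{path} is a sequence of consecutive transitions, and a \emph{run} is an infinite path from an initial state. A run is \emph{fair} if it resets every counter infinitely often. For a counter $c$, a \emph{$c$-interval} of a path is the factor lying strictly between two consecutive resets of $c$.

\subsection{\wBS-automata}

In an \emph{\wBS-automaton} the set $\Gamma$ is partitioned into B-counters $\Gamma_B$ and S-counters $\Gamma_S$. A run is \emph{accepting} if it is fair, all B-counters are bounded, and for every $c\in\Gamma_S$ the numbers of increments of $c$ in successive $c$-intervals tend to infinity. The recognised language is denoted $\lang(\A)$. The \wB-automata are those with $\Gamma_S=\emptyset$, and the \wS-automata are those with $\Gamma_B=\emptyset$.

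\begin{lemma}\label{lm:closed}
Every \wS-regular language is closed.
\end{lemma}

\begin{proof}
The words on which an \wB-automaton has a fair run with all counters bounded by a fixed number form an $\omega$-regular language. Hence \wB-regular languages are open, and Theorem~\ref{th:bc} applies.
\end{proof}

\subsection{Guarded automata}

The closure of $\lang(\A)$ cannot be obtained by simply forgetting the B-counters. For instance, if a B-counter and an S-counter always undergo the same operation, then the language is empty. The following auxiliary model keeps track of such interactions.

\begin{definition}
A \emph{guarded automaton} is a counter automaton whose counters are partitioned into $\Gamma_B$, $\Gamma_S$, and a set of \emph{passive} counters. Moreover, each $c\in\Gamma_S$ has a set of \emph{guards} $G(c)\subseteq\Gamma-\Gamma_S$.

A \emph{$c$-chain of length $m$} is a finite path $\pi_1\cdots\pi_m$, divided into $m$ \emph{links} $\pi_i$, such that:
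\begin{itemize}
\item every link increments $c$ and no link resets $c$,
\item for every $b\in G(c)$, either every link resets $b$ or no link increments $b$.
\end{itemize}
For a finite path $\pi$, let $\val(c,\pi)$ be the greatest length of a $c$-chain that is a factor of $\pi$, or $0$ if there is none. For a fair run $\rho$, let $\val(c,\rho)$ be the limit inferior of $\val(c,\pi)$ over the successive $c$-intervals $\pi$ of $\rho$.

A run $\rho$ is \emph{accepting} if it is fair, all B-counters are bounded, and $\val(c,\rho)=\infty$ for all $c\in\Gamma_S$.
\end{definition}

An \wBS-automaton is the same as a guarded automaton without passive counters and guards. Cutting a chain destroys at most one link, so for finite paths
\begin{equation}\label{eq:half}
\max\big(\val(c,\alpha),\val(c,\beta)\big)\geq\lfloor\val(c,\alpha\beta)/2\rfloor.
\end{equation}

Call a run \emph{$m$-large} if it is fair and $\val(c,\rho)\geq m$ for all $c\in\Gamma_S$. Let $\lang(\A\geq m)$ be the set of $\omega$-words that have an $m$-large run.

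\begin{lemma}\label{lm:buchi}
Let $\A$ be a guarded automaton with $n$ states and at most $k\geq1$ counters, and let $m\geq1$.
\begin{enumerate}
\item There is a B\"uchi automaton with $n(m2^k)^{O(k)}$ states whose accepting runs project exactly onto the $m$-large runs of $\A$. It recognises $\lang(\A\geq m)$.
\item If $\Gamma_B=\emptyset$ then $\lang(\A)$ is effectively \wS-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The B\"uchi automaton simulates $\A$ and checks fairness by waiting for the resets of the counters in cyclic order. From a guessed moment on, it runs a monitor for each $c\in\Gamma_S$. In every $c$-interval the monitor guesses a $c$-chain of length $m$ and a set $R\subseteq G(c)$. It checks that every link increments $c$, resets all of $R$, and increments nothing in $G(c)-R$.

Inside the chain the monitor stores the number of completed links, the set $R$, the subset of $R$ reset in the current link, and whether this link has incremented $c$. Two more states are used before and after the chain. Thus each monitor has at most $2+2m3^k$ states.

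(2) Let the monitor guess a chain of any length, possibly $0$. Instead of counting links in its state, it increments a new S-counter at the end of every link, and it resets this counter together with $c$. Fairness is an $\omega$-regular property of the simulated run, so it can be imposed by an intersection followed by a projection.
\end{proof}

We use two operations on guarded automata. The \emph{product} $\A_1\times\A_2$ runs both automata in parallel on disjoint sets of counters, and every counter keeps its kind and its guards. It recognises $\lang(\A_1)\cap\lang(\A_2)$, and
\[\lang(\A_1\times\A_2\geq m)=\lang(\A_1\geq m)\cap\lang(\A_2\geq m).\]

\begin{definition}
The \emph{relaxation} $\A^\circ$ of $\A$ is obtained by adding $\Gamma_B$ to every set $G(c)$ and then declaring all counters of $\Gamma_B$ passive.
\end{definition}

\section{Closure}\label{s:closure}

The aim of this section is the following theorem.

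\begin{theorem}\label{th:closure}
Let $\A$ be a guarded automaton with at most $n$ states and at most $k$ counters.
\begin{enumerate}
\item The languages $\lang(\A)$, $\lang(\A^\circ)$, and $\lang(\A^\circ\geq n4^k)$ are either all empty or all non-empty.
\item $\cl(\lang(\A))=\lang(\A^\circ)$.
\end{enumerate}
\end{theorem}

We first check that relaxation loses no words.

\begin{lemma}\label{lm:incl}
$\lang(\A)\subseteq\lang(\A^\circ)$.
\end{lemma}

\begin{proof}
Take an accepting run of $\A$ whose B-counters are bounded by $N$, and fix $m>N$. Let $\pi_1\cdots\pi_l$ be a $c$-chain of $\A$ in this run. Colour each pair $0\leq i<j\leq l$ by recording, for every $b\in\Gamma_B$, whether $\pi_{i+1}\cdots\pi_j$ resets $b$, increments $b$ without resetting it, or does neither.

If $l$ is large enough in terms of $m$ and $|\Gamma_B|$, the finite Ramsey theorem gives a monochromatic set of size $m+1$. It delimits a $c$-chain of $\A$ with $m$ links, all of one colour. The second option occurs for no $b$, because $b$ would then exceed $N$. So this is also a $c$-chain of $\A^\circ$. Hence almost all $c$-intervals have value at least $m$ in $\A^\circ$. As $m$ was arbitrary, the run is accepting in $\A^\circ$.
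\end{proof}

The next lemma is the pumping step. Labelling a position by the larger side of an interval is a device taken from~\cite{BC06} and~\cite[Section~5]{Skr14}.

\begin{lemma}\label{lm:pump}
Consider a guarded automaton with at most $n$ states and at most $k$ counters, a fair run $\rho$, and $c\in\Gamma_S$ with $\val(c,\rho)\geq n2^k$. There is a fair run $\rho'$, possibly over another word, such that:
\begin{enumerate}
\item $\val(c,\rho')=\infty$,
\item every $b\in G(c)$ that is bounded in $\rho$ is bounded in $\rho'$,
\item $\val(d,\rho')\geq\lfloor\val(d,\rho)/2\rfloor$ for all $d\in\Gamma_S$, where $\lfloor\infty/2\rfloor=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{cut} is a place between two consecutive transitions of $\rho$. We only consider cuts before which every counter has been reset. For each $d\in\Gamma_S$, such a cut divides a unique $d$-interval into a left and a right part, either of which may be empty. Label the cut by its state and, for each $d\in\Gamma_S$, by a side on which $\val(d,\cdot)$ is maximal. There are at most $n2^k$ labels.

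Almost all $c$-intervals contain a $c$-chain of length $n2^k$. Two of the $n2^k+1$ cuts that delimit its links have the same label, and the path between them is a loop. Choosing one loop in each of these intervals gives disjoint loops $\lambda_1,\lambda_2,\ldots$ Each $\lambda_i$ increments $c$ and does not reset $c$. For every $b\in G(c)$, it either resets $b$ or does not increment $b$.

Let $\rho'$ be obtained by replacing each $\lambda_i$ with its power $\lambda_i^i$. This run is fair. Since $\lambda_i^i$ is a $c$-chain of length $i$, item (1) holds.

For any counter $x$, every $x$-interval of $\rho'$ has one of two forms:
\begin{enumerate}
\item[(i)] $\beta\alpha$, where some $\lambda_i$ resets $x$, and $\alpha$ and $\beta$ are respectively the longest prefix and the longest suffix of $\lambda_i$ without a reset of $x$;
\item[(ii)] an $x$-interval of $\rho$ in which every loop $\lambda_i$ contained in it has been replaced by $\lambda_i^i$.
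\end{enumerate}

Suppose that $b\in G(c)$ is bounded by $N$ in $\rho$. An interval of form (i) has at most $2N$ increments of $b$. In form (ii) the repeated loops do not reset $b$, so they do not increment it. This proves (2).

Now let $d\in\Gamma_S$. In form (i), both ends of $\lambda_i$ carry the same side for $d$. The path $\beta$ is the left part at the end of $\lambda_i$, and $\alpha$ is the right part at its beginning. By~\eqref{eq:half}, one of them has at least half, rounded down, of the value of the $d$-interval of $\rho$ containing it. The same bound then holds for $\beta\alpha$.

In form (ii) the value does not decrease. To see this, fix a $d$-chain in the interval and treat the loops one at a time. The additional copies of $\lambda_i$ can be regarded as inserted at either end of $\lambda_i$. If $\lambda_i$ is not contained in the chain, insert them at an end lying outside the chain. If it is contained in the chain, add them to a link that touches the insertion point. The copies do not reset $d$, and they increment only counters that the chain already increments. So we again have a $d$-chain of the same length.

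We have assigned to every $d$-interval of $\rho'$ a $d$-interval of $\rho$, such that the former has at least half, rounded down, of the value of the latter. Each interval of $\rho$ is assigned finitely often. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closure}]
(1) By Lemma~\ref{lm:incl}, the three languages form an increasing sequence. Suppose that the last one is non-empty. The B\"uchi automaton of Lemma~\ref{lm:buchi} then has an ultimately periodic accepting run, so $\A^\circ$ has an ultimately periodic $n4^k$-large run. This run is fair, so all counters are bounded in it.

Apply Lemma~\ref{lm:pump} in $\A^\circ$ to each S-counter in turn. There are at most $k$ applications, so all the values stay at least $n2^k$, and a value that has become infinite stays infinite. The B-counters of $\A$ stay bounded because they belong to every set of guards of $\A^\circ$. Every chain of $\A^\circ$ is a chain of $\A$, so the final run is accepting in $\A$.

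(2) The language $\lang(\A^\circ)$ contains $\lang(\A)$ and is closed, by Lemmas~\ref{lm:buchi} and~\ref{lm:closed}. It remains to show that every $\omega$-regular language meeting $\lang(\A^\circ)$ meets $\lang(\A)$. View a B\"uchi automaton for such a language as a guarded automaton $\B$ with one passive counter, which is reset on leaving accepting states. Then $(\A\times\B)^\circ=\A^\circ\times\B$ accepts some word. By (1), so does $\A\times\B$.
\end{proof}

\section{Separation by $\omega$-regular languages}\label{s:regular}

We now prove Theorem~\ref{th:main}, beginning with everything except the lower bounds.

\subsection{Upper bounds}

Let $L_i=\lang(\A_i)$. Item (1) follows from Theorem~\ref{th:closure}(2) and Lemmas~\ref{lm:buchi}(2) and~\ref{lm:closed}.

An $\omega$-regular separator is clopen, so it also separates $\cl(L_1)$ from $\cl(L_2)$. Conversely, suppose that the closures are disjoint, that is, $\A_1^\circ\times\A_2^\circ$ accepts no word. This automaton is its own relaxation, and it has at most $n^2$ states and at most $2k$ counters. Put $\theta=n^216^k$. Theorem~\ref{th:closure}(1) gives
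\[\lang(\A_1^\circ\geq\theta)\cap\lang(\A_2^\circ\geq\theta)=\emptyset.\]
Since $L_i\subseteq\lang(\A_i^\circ\geq\theta)$, the language
\[L_{\mathrm{sep}}=\lang(\A_1^\circ\geq\theta)\]
separates $L_1$ from $L_2$. By Lemma~\ref{lm:buchi}, it has a B\"uchi automaton with $(n2^k)^{O(k)}$ states. Note that it depends on $\A_2$ only through $n$ and $k$.

Separability is thus equivalent to emptiness of the B\"uchi automaton for $\lang(\A_1^\circ\times\A_2^\circ\geq\theta)$. Its states have polynomially many bits and its transitions can be checked in polynomial space. Guessing an accepting lasso on the fly shows that the problem is in PSPACE.

\begin{remark}\label{rm:old}
If both automata are \wB-automata, or both are \wS-automata, then $\A_1^\circ\times\A_2^\circ=(\A_1\times\A_2)^\circ$. By Theorem~\ref{th:closure}(1), disjointness of the languages then implies disjointness of their closures. This gives both cases of Theorem~\ref{th:skr} by one argument.
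\end{remark}

\subsection{Lower bounds}

Both lower bounds use S-counters to store bits.

A \emph{program} over an alphabet $\Sigma$ has $k$ Boolean variables, finitely many locations including an initial one, and finitely many instructions. An instruction leads from a location to a location. It carries a letter of $\Sigma$ and two partial valuations $\alpha,\beta$ with the same domain. It can be executed if the current valuation extends $\alpha$, and it overwrites these variables according to $\beta$. A \emph{restart} is an instruction with $\alpha=1^k$ and $\beta=0^k$ that leads to the initial location. An execution is \emph{good} if it starts in the initial location with the valuation $0^k$ and restarts infinitely often.

\begin{lemma}\label{lm:program}
For a program with $p$ instructions, one can construct in polynomial time an \wS-automaton over $\Sigma\cup\{\Box\}$, with $p+1$ states and $2k+1$ counters, such that:
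\begin{enumerate}
\item if $x_1x_2\ldots$ labels a good execution and $l_j\to\infty$, then $\Box^{l_0}x_1\Box^{l_1}x_2\ldots$ is accepted;
\item after erasing the letters $\Box$ from an accepted word, some suffix labels a good execution.
\end{enumerate}
\end{lemma}

\begin{proof}
The counters are $c_\ast$ and $c_{i,v}$, for $1\leq i\leq k$ and $v\in\{0,1\}$. The state stores the last instruction, if there is one. On a letter of $\Sigma$, the automaton chooses an instruction with this letter from the current location. It resets $c_{i,\alpha(i)}$ for all $i$ in the domain of $\alpha$, and it resets $c_\ast$ if the instruction is a restart. On $\Box$, it increments $c_\ast$ and the counters $c_{i,\beta(i)}$ of the last instruction.

(1) Follow the good execution. Every variable is tested with both values infinitely often, so the run is fair. Except possibly for the first one, every reset of $c_{i,v}$ is preceded by an instruction that wrote the current value $v$ of variable $i$. The block of letters $\Box$ after that instruction incremented $c_{i,v}$. So the values at resets tend to infinity, and the same holds for $c_\ast$.

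(2) An accepting run restarts infinitely often, and from some point on it resets only positive counters. Start the execution just after a restart beyond that point. We maintain the invariant that $c_{i,1-v}=0$ whenever variable $i$ has value $v$. It holds after the restart. If the next instruction resets the positive counter $c_{i,\alpha(i)}$, then $\alpha(i)=v$, so the instruction can be executed. Both counters of variable $i$ are then $0$, and only $c_{i,\beta(i)}$ is incremented afterwards. This preserves the invariant.
\end{proof}

Given a linear bounded automaton and its input, build in polynomial time a program that keeps the tape in its variables, and the state and head position in its location. The program writes the input and simulates the machine. Upon acceptance it sets all variables to $1$ and restarts. By Lemma~\ref{lm:program}, emptiness of \wS-automata is PSPACE-hard. A language can be separated from $A^\omega$ exactly when it is empty, so item (4) of Theorem~\ref{th:main} follows.

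\begin{proposition}\label{pr:lower}
For all $k,m\geq1$ there are \wS-automata with $O(k^2m)$ states and at most $2k+1$ counters, recognising disjoint languages $L_1,L_2$, such that every B\"uchi automaton whose language separates $L_1$ from $L_2$ has at least $\frac12(m2^k)^k$ states.
\end{proposition}

Thus $(n2^k)^{\Omega(k)}$ states can be necessary for automata with $n$ states and $k\geq3$ counters, whenever $n\geq Ck^2$ for a suitable constant $C$.

\begin{proof}
Let $\Sigma=\{a_1,\ldots,a_{k+1}\}$, $a_0=\Box$, and $T=m2^k$. For $1\leq i\leq k$, an \emph{$i$-block} is a factor between two consecutive letters of index greater than $i$. It is \emph{short} if it contains fewer than $T$ letters $a_i$.

The automaton for $L_1$ has one state and S-counters $c_0,\ldots,c_k$. The letter $a_i$ resets all $c_j$ with $j<i$ and, if $i\leq k$, increments $c_i$. The language $L_1$ is non-empty, and each of its words has finitely many short blocks.

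For $L_2$ consider the following program. It skips some letters, then guesses $i$ and the beginning of an $i$-block. It counts the letters $a_i$ modulo $m$ in its location. At every $m$-th one it adds $1$ to the binary number held in the variables, blocking on overflow. After the block ends, it adds $1$ at each letter until the valuation is $1^k$, and then restarts. This takes $O(k^2m)$ instructions. The labels of good executions are exactly the words with infinitely many short blocks. Let $L_2$ be the language given by Lemma~\ref{lm:program}. It is disjoint from $L_1$.

Let a B\"uchi automaton with $s$ states recognise a separator. Draw an edge labelled $x\in\Sigma$ from $p$ to $q$ if there is a path from $p$ to $q$ over $\Box^lx$ for some $l\geq s$. Mark the edge if some such path visits an accepting state. By pumping, every edge is realised with arbitrarily large $l$, by a path through an accepting state if the edge is marked.

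An accepting run on a word of $L_1$ eventually follows these edges. Infinitely many of them are marked, and infinitely many are labelled $a_{k+1}$. Hence some reachable state lies on a closed walk of at most $2s$ edges that contains an edge of each of these two kinds. Repeat this walk forever, with $l$ tending to infinity. The resulting word is accepted, so it is not in $L_2$, and therefore it has finitely many short blocks.

By periodicity, the repeated part has no short blocks at all. In it every $i$-block with $i>1$ contains at least $T$ distinct $(i-1)$-blocks, so every $k$-block contains at least $T^k$ letters $a_1$. Thus $2s\geq T^k$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Separation by Boolean combinations}\label{s:boolean}

An \emph{index} is a function $f\colon A^\omega\to\mathbb Z$ with finite range such that all the sets $\{f\geq j\}$ are \wS-regular. Let $\odd(f)$ be the set on which $f$ is odd. Consider the indices with values in a fixed interval of $r+1$ integers. The languages $\odd(f)$ then form the class $\D_r$ if the interval starts with an even number, and the class $\D_r^\co$ if it starts with an odd number.

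If $f,g$ are non-negative indices, then so are $f+1$ and $fg$. Hence $\bigcup_r\D_r$ is the class of all Boolean combinations of \wS-regular languages, or equivalently of \wB-regular languages.

We use Hausdorff's method of residues (see~\cite[Section~22.E]{Kec95}). For $L_1,L_2\subseteq A^\omega$, define a decreasing sequence of closed sets $F_j=F_j(L_1,L_2)$ by
\[F_0=A^\omega,\qquad F_j=\cl(F_{j-1}\cap L_{[j]}).\]

\begin{theorem}\label{th:level}
Let $L_1,L_2$ be \wBS-regular. Some language in $\D_r$ separates $L_1$ from $L_2$ if and only if $F_{r+1}=\emptyset$, and in that case a separator can be constructed. Given the automata and $r$ in unary, deciding this condition is PSPACE-complete.
\end{theorem}

\begin{proof}
Let $L_i=\lang(\A_i)$, let $\B_0$ be the one-state automaton without counters that accepts all words, and put $\B_j=(\B_{j-1}\times\A_{[j]})^\circ$. By Theorem~\ref{th:closure}, $F_j=\lang(\B_j)$. So $F_j$ is effectively \wS-regular.

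Suppose that $F_{r+1}=\emptyset$. Then $f(u)=\max\{j:u\in F_j\}$ is an index with values in $\{0,\ldots,r\}$. If $f(u)=j$ then $u\notin L_{[j+1]}$. Thus $f$ is odd on $L_1$ and even on $L_2$.

Conversely, let $\odd(f)$ be a separator, where $f$ has values in $\{0,\ldots,r\}$. We show by induction that $f\geq j$ on $F_j$. On $F_{j-1}\cap L_{[j]}$ the function $f$ is at least $j-1$ and has the parity of $j$, so it is at least $j$. As $\{f\geq j\}$ is closed, the same holds on $F_j$. Hence $F_{r+1}=\emptyset$.

If $\A_1,\A_2$ have at most $n$ states and at most $k$ counters, then $\B_{r+1}$ has at most $n^{r+1}$ states and at most $(r+1)k$ counters. The threshold in Theorem~\ref{th:closure}(1) has polynomially many bits, so the on-the-fly emptiness test runs in polynomial space. Hardness follows as before by taking $L_2=A^\omega$.
\end{proof}

\section{Complementation}\label{s:delta}

In this section we prove Theorem~\ref{th:delta}. By Theorem~\ref{th:bc}, Boolean combinations of \wB-regular languages are effectively \wBS-regular, and so are their complements.

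For the converse, fix \wBS-automata $\A_1,\A_2$ with disjoint sets of states, recognising $L_1$ and $L_2=L_1^\co$. By Theorem~\ref{th:level}, it suffices to find $r$ with $F_r(L_1,L_2)=\emptyset$. We show that a long alternation between $L_1$ and $L_2$ would produce a word accepted by both automata.

Let $\varphi(w)$ be the set of pairs of states, of either automaton, that are joined by a path over $w$. Then $\varphi$ is a homomorphism into a finite monoid of relations.

\subsection{Summaries}

Let $n\geq1$. \emph{Rounding at $n$} maps $0$ to $0$, the numbers $1,\ldots,n-1$ to $1$, and all larger numbers to $\infty$. The \emph{$n$-summary} of a finite path of $\A_1$ or $\A_2$ records:
\begin{enumerate}
\item[(a)] its first and last state, the set of counters it resets, and the set of B-counters it increments;
\item[(b)] for each S-counter, the numbers of its increments before its first reset and after its last reset, rounded at $n$. If there is no reset, both numbers are the total number of increments.
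\end{enumerate}
Summaries range over a finite set that does not depend on $n$.

For a summary $\sigma$, let $K(\sigma,N,n)$ be the set of finite words labelling a path such that:
\begin{itemize}
\item the data (a) of the path agree with $\sigma$,
\item no B-counter is incremented more than $N$ times without a reset in between,
\item for each S-counter $c$, every $c$-interval has at least $n$ increments of $c$,
\item the numbers in (b), before rounding, are at least those given by $\sigma$, with $\infty$ read as $n$.
\end{itemize}
This language is regular. It grows with $N$ and shrinks with $n$. For $x\in\prom$ put
\[H_N(x)=\Big\{\sigma:\ x\in\bigcap_{n\geq1}\overline{K(\sigma,N,n)}\Big\},\qquad H(x)=\bigcup_{N\in\N}H_N(x).\]
The condition $\sigma\in H_N(x)$ is closed in $x$. Hence, for every $N$ and every set of summaries $E$,
\begin{equation}\label{eq:open}
\{x\in\prom:\ H_N(x)\subseteq E\}\quad\text{is open.}
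\end{equation}

\begin{lemma}\label{lm:subst}
Let $u=w_0w_1\ldots$ and $u'=w'_0w'_1\ldots$ be $\omega$-words with $\varphi(w_i)=\varphi(w'_i)$ for all $i$. Suppose that $\A\in\{\A_1,\A_2\}$ has an accepting run over $u$ whose B-counters are bounded by $N$. Suppose also that the positive integers are partitioned into finitely many infinite sets $I$, for each of which:
\begin{itemize}
\item the sequence $(w'_i)_{i\in I}$ converges to a point $y_I\in\prom$,
\item every accumulation point $x$ of $(w_i)_{i\in I}$ satisfies $H_N(x)\subseteq H(y_I)$.
\end{itemize}
Then $\A$ accepts $u'$.
\end{lemma}

\begin{proof}
Fix $I$ and $\sigma\notin H(y_I)$. We claim that for some $n$, only finitely many $i\in I$ satisfy $w_i\in K(\sigma,N,n)$. Otherwise choose $i_1<i_2<\cdots$ in $I$ with $w_{i_n}\in K(\sigma,N,n)$. An accumulation point $x$ of this subsequence satisfies $\sigma\in H_N(x)\subseteq H(y_I)$, a contradiction. Fix one $n$ that works for all the finitely many pairs $(I,\sigma)$.

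Let $\rho=\rho_0\rho_1\ldots$ be the given run, where the \emph{piece} $\rho_i$ reads $w_i$. Let $\sigma_i$ be the $n$-summary of $\rho_i$. Since $\rho$ is accepting, $\rho_i$ witnesses $w_i\in K(\sigma_i,N,n)$ for almost all $i$. Therefore $\sigma_i\in H(y_I)$ for almost all $i\in I$.

Choose $N'$ such that $H(y_I)=H_{N'}(y_I)$ for all $I$. For $\sigma\in H(y_I)$ and every $n'$, the set $\overline{K(\sigma,N',n')}$ is a neighbourhood of $y_I$. So there are numbers $n_i\to\infty$ such that $w'_i\in K(\sigma_i,N',n_i)$ for almost all $i$. Let $\rho'_i$ be a path witnessing this. For the remaining $i$, let $\rho'_i$ be any path over $w'_i$ with the same end states as $\rho_i$. Then $\rho'=\rho'_0\rho'_1\ldots$ is a run over $u'$. Almost all its pieces reset the same counters as those of $\rho$, so it is fair.

Fix a counter $c$ and disregard finitely many $c$-intervals of $\rho'$. An interval inside one piece $\rho'_i$ has at most $N'$ increments if $c\in\Gamma_B$, and at least $n_i$ increments if $c\in\Gamma_S$. Any other interval leads from the last reset in some $\rho'_i$ to the first reset in some $\rho'_j$ with $j>i$. It has a counterpart in $\rho$ leading from $\rho_i$ to $\rho_j$. The pieces divide both intervals into $j-i+1$ parts.

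If $c\in\Gamma_B$, then the same intermediate pieces increment $c$ in both runs, and there are at most $N$ of them. So the interval of $\rho'$ has at most $(N+2)N'$ increments.

If $c\in\Gamma_S$, let $v$ be the number of increments in the counterpart. If one of its parts has at least $n$ increments, then the interval of $\rho'$ has at least $\min_{l\geq i}n_l$ increments. Otherwise at least $v/n$ of its parts contain an increment, and so do the corresponding parts in $\rho'$. Both lower bounds tend to infinity along the run. Thus $\rho'$ is accepting.
\end{proof}

\subsection{Idempotents}

Fix a linked pair $(s,e)$ in the image of $\varphi$, and consider the closed set
\[Z=\{z\in\overline{A^+}:\ zz=z,\ \varphi(z)=e\}.\]
An \emph{approximation} of $z\in Z$ is a sequence of non-empty finite words with $\varphi$-value $e$ that converges to $z$. Every $z\in Z$ has one. We call $z$ a \emph{limit} of an $\omega$-word $u$ if $u=w_0w_1w_2\ldots$, where $\varphi(w_0)=s$ and $(w_i)_{i\geq1}$ is an approximation of $z$.

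For a set of summaries $E$, let $Z_E=\{z\in Z:H(z)=E\}$. By Lemma~\ref{lm:subst}, all $\omega$-words with a limit in $Z_E$ lie in the same language $L_i$. If $Z_E\neq\emptyset$, we call this $i$ the \emph{colour} of $E$.

Define closed sets indexed by finite sequences of sets of summaries:
\[Z[\,]=Z,\qquad Z[E_1,\ldots,E_j]=\overline{Z[E_1,\ldots,E_{j-1}]\cap Z_{E_j}}.\]
Each step of this definition is monotone and passes to a subset. So deleting entries from the sequence can only enlarge the set.

\begin{lemma}\label{lm:limits}
If $u\in F_j(L_1,L_2)$ has a limit $z\in Z$, then $z\in Z[E_1,\ldots,E_j]$ for some sequence in which each $E_l$ has colour $[l]$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The union of the finitely many sets in question is closed, so it suffices to show that it meets every neighbourhood of $z$.

Consider a neighbourhood $\overline K$ with $K=\{w\in A^\ast:\psi(w)=\psi(z)\}$. After refining $\psi$, we may assume that all words of $K$ are non-empty and have $\varphi$-value $e$. Since $z$ is idempotent, $KK\subseteq K$. Let $K_s=\{w\in A^\ast:\varphi(w)=s\}$. Almost all words of an approximation of $z$ lie in $K$, and $se=s$, so $u\in K_sK^\omega$. This language is $\omega$-regular, hence it contains some $u'\in F_{j-1}\cap L_{[j]}$.

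Apply Theorem~\ref{th:ramsey} to the factors from $K$ in a decomposition of $u'$. It gives a limit $z'\in Z\cap\overline K$ of $u'$. By induction, $z'\in Z[E_1,\ldots,E_{j-1}]$ for a sequence with the required colours. The set $E_j=H(z')$ has colour $[j]$, and $z'\in Z[E_1,\ldots,E_j]\cap\overline K$.
\end{proof}

The next lemma is the key step. It constructs a single word that anticipates every possible bound on the B-counters.

\begin{lemma}\label{lm:mix}
Suppose that $Z[E,E',E]\neq\emptyset$ and that $E$ has colour $i$. Let $(x_j)$ and $(y_j)$ be approximations of $x\in Z_E$ and $y\in Z_{E'}$, and let $\varphi(w_0)=s$. Then
\[w_0\,x_1y_1\,x_2y_2\ldots\in L_i.\]
\end{lemma}

\begin{proof}
By assumption, some $z\in Z_E$ lies in the closure of $Z_{E'}\cap\overline{Z_E}$. For each $N\in\N$ choose $z'_N\in Z_{E'}\cap\overline{Z_E}$ within distance $2^{-N}$ of $z$. We have $H_N(z'_N)\subseteq E'$. By~\eqref{eq:open}, there is $z_N\in Z_E$ within distance $2^{-N}$ of $z'_N$ such that
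\begin{equation}\label{eq:key}
H_N(z_N)\subseteq E'.
\end{equation}
The points $z_N$ converge to $z$.

For $j\geq1$, let $\nu(j)$ be the exponent of $2$ in $j$. Choose a non-empty word $w_j$ with $\varphi(w_j)=e$ within distance $1/j$ of $z_{\nu(j)}$, and put $u=w_0w_1w_2\ldots$ All accumulation points of $(w_j)$ lie in $\{z,z_0,z_1,\ldots\}$, which is a subset of $Z_E$.

If $\A_{3-i}$ accepted $u$, then by Lemma~\ref{lm:subst} it would accept $w_0x_1x_2\ldots$, contrary to the colour of $E$. Since $L_1\cup L_2=A^\omega$, the automaton $\A_i$ accepts $u$. Let $N\geq1$ bound the B-counters of an accepting run.

Let $I$ be the set of odd multiples of $2^N$. The sequence $(w_j)_{j\in I}$ converges to $z_N$. Replace the word at the $l$-th position of $I$ by $y_l$. Replace each word between the $(l-1)$-th and the $l$-th position of $I$ by $x_l$; for $l=1$ these are the words $w_j$ with $0<j<2^N$. By~\eqref{eq:key}, Lemma~\ref{lm:subst} applies to the partition into $I$ and its complement. It yields
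\[w_0\;x_1^{2^N-1}y_1\;x_2^{2^{N+1}-1}y_2\;x_3^{2^{N+1}-1}y_3\ldots\in L_i.\]
As $x$ is idempotent, the words $x_l^{2^{N+1}-1}$ converge to $x$. A second application of Lemma~\ref{lm:subst} replaces each displayed power of $x_l$ by $x_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:delta}]
Let $t$ be the number of sets of summaries, and let $r=2t^2+2$. Suppose that $u\in F_r(L_1,L_2)$. By Ramsey's theorem and Theorem~\ref{th:ramsey}, we can choose $(s,e)$ so that $u$ has a limit. Lemma~\ref{lm:limits} gives a sequence with alternating colours such that $Z[E_1,\ldots,E_r]\neq\emptyset$.

Two of the $t^2+1$ pairs $(E_{2l-1},E_{2l})$ coincide. So the sequence has a subsequence $E,E',E,E'$, where $E$ has colour $1$ and $E'$ has colour $2$. Both $Z[E,E',E]$ and $Z[E',E,E']$ are therefore non-empty.

Take approximations $(x_j)$ and $(y_j)$ of points of $Z_E$ and $Z_{E'}$, and a word $w_0$ with $\varphi(w_0)=s$. Then also $\varphi(w_0x_1)=s$. Applying Lemma~\ref{lm:mix} twice, we obtain
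\[w_0\,(x_1y_1)(x_2y_2)\ldots\in L_1\quad\text{and}\quad(w_0x_1)\,(y_1x_2)(y_2x_3)\ldots\in L_2.\]
These are the same word, a contradiction. Hence $F_r=\emptyset$, and by Theorem~\ref{th:level} the language $L_1$ is effectively in $\D_{r-1}$.
\end{proof}

Applying Theorems~\ref{th:main} and~\ref{th:level} to a language and its complement now gives the following.

\begin{corollary}
Given \wBS-automata for $L$ and $L^\co$, one can decide in polynomial space whether $L$ is $\omega$-regular. One can also compute the least $r$ such that $L\in\D_r$.
\end{corollary}

\section{Separation property}\label{s:classes}

It remains to prove Theorem~\ref{th:classes}.

\subsection{Positive cases}

Consider $\D_r^\co$ with any $r$, or $\D_r$ with odd $r$. Either class is defined by indices with values in an interval $I$ of $r+1$ integers that has an odd end-point $p$.

Let $L_1=\odd(f_1)$ and $L_2=\odd(f_2)$ be disjoint, where $f_1,f_2$ have values in $I$. The sets $\{f_1=p\}$ and $\{f_2=p\}$ are disjoint. They are both \wS-regular if $p=\max I$, and both \wB-regular if $p=\min I$. By Remark~\ref{rm:old}, an $\omega$-regular language $R$ separates the first from the second. The language
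\[L=(L_1-R)\cup(R-L_2)\]
separates $L_1$ from $L_2$.

Let $g_\pm$ be the index equal to $f_1$ outside $R$ and to $f_2\pm1$ on $R$. Then $L=\odd(g_+)=\odd(g_-)$. With $I'=I-\{p\}$, the values of $g_\pm$ lie in $I'\cup(I'\pm1)$. These two intervals have $r+1$ elements each, and they start with numbers of different parity. So $L\in\D_r\cap\D_r^\co$.

\subsection{Sequences of vectors}

For the counterexamples we encode a vector $(n_1,\ldots,n_d)$ as the word $a^{n_1}b\cdots a^{n_d}b\#$, and a sequence of vectors as an $\omega$-word. Let $J$ be a set of coordinates. By $W^d_J$ we denote the set of sequences of $d$-dimensional vectors such that the coordinates outside $J$ are eventually constant and, for almost all $t$, the coordinates in $J$ of the $t$-th vector equal $t!$.

\begin{lemma}\label{lm:vectors}
If $J'\subseteq J$ then $W^d_J\subseteq\cl(W^d_{J'})$. Consequently, if $J_1\subseteq\dots\subseteq J_r\subseteq J$ and $W^d_{J_j}\subseteq L_{[j]}$ for all $j\leq r$, then $W^d_J\subseteq F_r(L_1,L_2)$.
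\end{lemma}

\begin{proof}
Let a B\"uchi automaton accept a word of $W^d_J$. For $T$ large enough, all the words $a^{t!}$ with $t\geq T$ join the same pairs of states, and they join the same pairs by paths through an accepting state. So we may replace $t!$ by $T!$ in the coordinates of $J-J'$, for all large $t$. This gives an accepted word of $W^d_{J'}$.

For the second claim, induction on $j$ gives $W^d_{J_j}\subseteq F_{j-1}\cap L_{[j]}\subseteq F_j$, using the first claim and the fact that $F_{j-1}$ is closed. Finally, $W^d_J\subseteq\cl(W^d_{J_r})\subseteq F_r$.
\end{proof}

\subsection{The class $\D_r$ for even $r$}

Let $d=r+1$, and name the coordinates $x,y,1,\ldots,r-1$. For $1\leq j\leq r$ put
\[J_j=\{x,1,\ldots,j-1\},\qquad J'_j=\{y,1,\ldots,j-1\}.\]
Let $P_j$ be the \wS-regular language of sequences of $d$-dimensional vectors in which all coordinates of $J_j$ tend to infinity. Define $P'_j$ in the same way from $J'_j$, and put $P_{r+1}=P'_{r+1}=\emptyset$. Define indices $f_1,f_2$ with values in $\{0,\ldots,r\}$ by setting, for $1\leq j\leq r$,
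\begin{align*}
\{f_1\geq j\}&=P_j\cup P'_{j+1}\cup(P_1\cap P'_1),\\
\{f_2\geq j\}&=P'_j\cup P_{j+1}\cup(P_1\cap P'_1).
\end{align*}
Both indices equal $r$ on $P_1\cap P'_1$, and both equal $0$ outside $P_1\cup P'_1$. Elsewhere they differ by exactly one. As $r$ is even, the languages $L_i=\odd(f_i)\in\D_r$ are disjoint. Moreover, $W^d_{J_j}\subseteq L_{[j]}$ and $W^d_{J'_j}\subseteq L_{[j+1]}$.

Suppose that $L\in\D_r\cap\D_r^\co$ separates $L_1$ from $L_2$. Take $u\in W^d_J$, where $J$ consists of all coordinates. By Lemma~\ref{lm:vectors}, $u\in F_r(L,L^\co)$. By Theorem~\ref{th:level}, $F_{r+1}(L,L^\co)=\emptyset$. Since $r+1$ is odd, it follows that $u\notin L$. The same argument with the sets $J'_j$ and the pair $(L^\co,L)$ gives $u\notin L^\co$, a contradiction.

\subsection{\wBS-regular languages and their complements}

Let $V$ be the \wB-regular language of sequences of vectors whose dimensions may vary but are bounded. Call a marking of some entries of such a sequence \emph{correct} if the unmarked entries are bounded and, for every $m$, almost all marked entries exceed $m$. For $i\in\{1,2\}$ define:
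\begin{itemize}
\item $U_i$ as the set of sequences in $V$ that have a correct marking in which the number of marked entries of every vector is positive and congruent to $i$ modulo $2$;
\item $X_i$ as the set of sequences in $V$ of which some infinite subsequence has a correct marking in which the number of marked entries of every vector is congruent to $i$ modulo $2$.
\end{itemize}
These languages are \wBS-regular. An automaton guesses the subsequence and the marking, and it measures the unmarked entries with a B-counter and the marked ones with an S-counter. Markings with finitely many marks are handled by a separate \wB-automaton.

Every sequence in $V$ has a subsequence of constant dimension $d$ that converges in $(\N\cup\{\infty\})^d$. Hence $X_1\cup X_2=V$. Two correct markings of one sequence agree on almost all entries, so $U_i\cap X_{3-i}=\emptyset$. Put $Y_i=V-X_{3-i}$. Then
\[U_1\subseteq Y_1,\qquad U_2\subseteq Y_2,\qquad Y_1\cap Y_2=\emptyset,\]
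and the complements $Y_i^\co=V^\co\cup X_{3-i}$ are \wBS-regular.

For all $1\leq j\leq d$ we have $W^d_{\{1,\ldots,j\}}\subseteq U_{[j]}$. By Lemma~\ref{lm:vectors}, $F_d(U_1,U_2)\neq\emptyset$ for every $d$. By Theorems~\ref{th:level} and~\ref{th:delta}, no language that is \wBS-regular together with its complement separates $U_1$ from $U_2$. Hence no such language separates $Y_1$ from $Y_2$ either. The first pair refutes the separation property for \wBS-regular languages, and the second refutes it for their complements. This completes the proof of Theorem~\ref{th:classes}.

\begin{thebibliography}{BMZ23}

\bibitem[BC06]{BC06}
Miko{\l}aj Boja\'nczyk and Thomas Colcombet.
Bounds in $\omega$-regularity.
In \emph{LICS}, pages 285--296, 2006.

\bibitem[BC17]{BC17}
Miko{\l}aj Boja\'nczyk and Thomas Colcombet.
Boundedness in languages of infinite words.
\emph{Logical Methods in Computer Science}, 13(4:3):1--54, 2017.

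\bibitem[BKT12]{BKT12}
Miko{\l}aj Boja\'nczyk, Eryk Kopczy\'nski, and Szymon Toru\'nczyk.
Ramsey's theorem for colors from a metric space.
\emph{Semigroup Forum}, 85:182--184, 2012.

\bibitem[BMZ23]{BMZ23}
Pascal Baumann, Roland Meyer, and Georg Zetzsche.
Regular separability in B\"uchi VASS.
In \emph{STACS}, 2023.

\bibitem[CFL19]{CFL19}
Olivier Carton, Olivier Finkel, and Dominique Lecomte.
Polishness of some topologies related to word or tree automata.
\emph{Logical Methods in Computer Science}, 15(2), 2019. arXiv:1710.04002.

\bibitem[CRB15]{CRB15}
Maximilien Colange, Dimitri Racordon, and Didier Buchs.
Computing bounds for counter automata.
\emph{Electronic Communications of the EASST}, 72, 2015.

\bibitem[Kec95]{Kec95}
Alexander Kechris.
\emph{Classical descriptive set theory}.
Springer-Verlag, New York, 1995.

\bibitem[Kup14]{Kup14}
Denis Kuperberg.
Linear temporal logic for regular cost functions.
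\emph{Logical Methods in Computer Science}, 10(1), 2014.

\bibitem[Pin09]{Pin09}
Jean-\'Eric Pin.
Profinite methods in automata theory.
In \emph{STACS}, pages 31--50, 2009.

\bibitem[Skr14]{Skr14}
Micha{\l} Skrzypczak.
Separation property for \wB- and \wS-regular languages.
\emph{Logical Methods in Computer Science}, 10(1:8):1--20, 2014. arXiv:1401.3214.

\bibitem[Tor12]{Tor12}
Szymon Toru\'nczyk.
Languages of profinite words and the limitedness problem.
In \emph{ICALP (2)}, pages 377--389, 2012.

\end{thebibliography}

\end{document}
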